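\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Riesz projectors and integrable hierarchies.]
{Riesz projectors and the KdV-type hierarchy of a semisimple Frobenius manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barannikov's theorem that a semisimple Frobenius
manifold carries a commuting bihamiltonian hierarchy of Lax equations, which
extends its semi-infinite variation of Hodge structures along higher times.
The generators of the hierarchy are the Riesz projectors of the Lax operator.
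One commutator identity for these projectors replaces all the order-by-order
arguments of the dressing method.
\end{abstract}
\maketitle

\section{Introduction}

The usual way to build an integrable hierarchy from a Lax operator is to
diagonalize the operator formally (see \cite{DS}, \S1). Barannikov \cite{B} did
this for the $n$ commuting operators $\partial_\alpha-\hbar^{-1}C_\alpha$ of an
arbitrary semisimple Frobenius manifold. His theorem says that these operators
can be diagonalized simultaneously (Proposition \ref{p:dress} below). The
diagonalization yields a hierarchy of Lax equations, which has three equivalent
forms and is essentially maximal (Propositions \ref{p:lax}--\ref{p:max}). The
equations have local conservation laws, commute, and are bihamiltonian
(Propositions \ref{p:int}--\ref{p:ham}). Finally, they extend the semi-infinite
variation of Hodge structures (VHS) of the manifold along higher times
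(Corollary \ref{c:vhs}). This note gives a simpler proof of the theorem.

The proof in \cite{B} passes to an eigenframe and to canonical coordinates, and
then builds the diagonalizing series as an infinite product, checking at each
order that $n$ equations are compatible. Three more inductions on the power of
$\hbar$ give uniqueness, maximality and the conservation laws, and the last one
is used again for commutativity. Later work on hierarchies of this kind is
organized around matrix resolvents, that is, series commuting with the Lax
operator (see the appendix of \cite{D} for the $n$-wave hierarchy). These are
obtained from the diagonalization, as in \cite{DVY}, or from a recursion whose
consistency must be checked, as in \cite{Col}, Proposition 13.1.

We need none of these inductions. The differential operator $C-\hbar\partial$
has a resolvent given by a geometric series. Its Riesz projectors commute with
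everything that commutes with the operator, and they turn out to contain no
derivatives. They are the generators of the hierarchy.

The tools are not new. In one variable these projectors are the superadiabatic
projectors of Nenciu \cite{N}. Their construction from a formal resolvent comes
from semiclassical analysis, and Lemma \ref{l:riesz} is an elementary version of
it (see Sj\"ostrand \cite{S}, and \cite{PST}, Lemma 2.3, with the references
there). Formula \eqref{T} is the usual intertwiner of perturbation theory
\cite{K}. For commutativity we use the factorization method \cite{RS},
\cite{SW}, \cite{M}. Proposition \ref{p:lax} and the variation of the
Hamiltonians are short computations which we do essentially as in \cite{DS} and
\cite{B}. Our contribution is the observation that the single identity
\eqref{key} gives the simultaneous diagonalization and everything that was
proved by induction after it. No result of the cited papers is assumed.

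\subsection{Notation.}
$\Diag$ is the algebra of constant diagonal $n\times n$ matrices, with standard
idempotents $e_1,\dots,e_n$. A matrix is diagonal if and only if it commutes with
all $e_i$. We write $\M$ for the algebra of $n\times n$ matrix functions, which
are holomorphic on a complex domain or smooth on the circle. They may also depend
on parameters, either smoothly or as formal power series. For a Laurent series
$v=\sum v_k\hbar^k$ we put $v_{<0}=\sum_{k<0}v_k\hbar^k$, and similarly for
other inequalities. The sign $\equiv$ means equality modulo $\hbar$. An
\emph{operator} is a Laurent series in $\hbar$ whose coefficients are matrix
differential operators, and $\partial_\alpha=\partial/\partial x^\alpha$.

\section{The semi-infinite VHS of a Frobenius manifold.}

Let $\U\subset\mathbb{C}^n$ be a Frobenius manifold with flat coordinates
$x^\alpha$; no Euler field is assumed. Let $C_\alpha(x)$ be the matrix of
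multiplication by $\partial_\alpha$ in $T_x\U$. The axioms give
$[C_\alpha,C_\beta]=0$ and $\partial_\alpha C_\beta=\partial_\beta C_\alpha$,
that is,
\begin{equation}\label{L}
L_\alpha=\partial_\alpha-\hbar^{-1}C_\alpha
\qquad\text{satisfy}\qquad [L_\alpha,L_\beta]=0 .
\end{equation}
If $\U$ is simply connected, there is therefore an invertible matrix
$\phi(x,\hbar)$, holomorphic for $\hbar\neq0$, such that
$\phi^{-1}\circ\partial_\alpha\circ\phi=L_\alpha$. Let $H_+$ be the subspace of
$L^2(\{|\hbar|=1\},\mathbb{C}^n)$ of functions with no negative Fourier
coefficients. The semi-infinite VHS of $\U$ is the family of subspaces
$\mathcal{L}(x)=\phi(x)H_+$. It satisfies
$\partial_\alpha\mathcal{L}\subseteq\hbar^{-1}\mathcal{L}$. (The family in
\cite{B}, \S2, differs from this one by $\hbar\mapsto-\hbar$, which does not
affect such inclusions.)

\section{Lax operators.}

The following definition lets us treat Frobenius manifolds and loops together. A
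\emph{Lax operator} is a family \eqref{L}, on a connected domain in
$\mathbb{C}^d$ or on the circle, with two properties:
\begin{itemize}
\item there is an invertible $F\in\M$ such that all
$a_\alpha=F^{-1}C_\alpha F$ are diagonal;
\item at each point some linear combination of the $C_\alpha$ has $n$ distinct
eigenvalues.
\end{itemize}
We put $\pi_i=Fe_iF^{-1}$.

A semisimple Frobenius manifold gives a Lax operator. The columns of $F$ are the
idempotents of $T_x\U$, with any normalization; as in \cite{B}, they are assumed
to be numbered on all of $\U$. The second property holds because the
$a_\alpha(x)$ span $\Diag$.

\section{Projectors and dressing transformations.}

Fix a point, and choose constants $c^\alpha$ such that $C=\sum c^\alpha C_\alpha$
has distinct eigenvalues $\lambda_1,\dots,\lambda_n$ there. Put
\[
\partial=\sum c^\alpha\partial_\alpha,\qquad
D=-\hbar\sum c^\alpha L_\alpha=C-\hbar\partial,\qquad R=(z-C)^{-1}.
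\]
Since $z-D=R^{-1}\circ(1+\hbar R\circ\partial)$, the operator $z-D$ has the
inverse
\[
G(z)=\sum_{k\ge0}(-\hbar)^k(R\circ\partial)^k\circ R .
\]
Choose circles $\gamma_i$, bounding disjoint closed discs, such that $\gamma_i$
surrounds $\lambda_i(x)$ for all $x$ near the given point. The circles do not
depend on $x$ or on parameters. Integrating coefficient by coefficient, define
\begin{equation}\label{P}
P_i=\frac1{2\pi\sqrt{-1}}\oint_{\gamma_i}G(z)\,dz .
\end{equation}

\begin{lemma}\label{l:riesz}
For every operator $K$, which may contain derivatives in the parameters,
\begin{equation}\label{key}
[K,P_i]=\frac1{2\pi\sqrt{-1}}\oint_{\gamma_i}G(z)\,[K,D]\,G(z)\,dz .
\end{equation}
The $P_i$ contain no derivatives, that is, $P_i\in\M[[\hbar]]$. They satisfy
$P_i\equiv\pi_i$ and $P_iP_j=\delta_{ij}P_i$.
\end{lemma}

\begin{proof}
Identity \eqref{key} is the integral of $[K,G]=G[K,D]G$. Apply it to
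$K=x^\alpha$. The commutator $[x^\alpha,D]=\hbar c^\alpha$ is a constant scalar,
so the integrand is
\[
\hbar c^\alpha G^2=-\hbar c^\alpha\,\frac{dG}{dz},
\]
and $[x^\alpha,P_i]=0$. A differential operator which commutes with all the
coordinates has order zero. Hence $P_i\in\M[[\hbar]]$.

We have $G\equiv R=\sum_j\pi_j/(z-\lambda_j)$, so $P_i\equiv\pi_i$. Finally,
integrate
\[
G(z)G(w)=\frac{G(z)}{w-z}-\frac{G(w)}{w-z}
\]
over $z\in\gamma_i$ and over $w$ on a circle slightly larger than $\gamma_j$.
The second term has zero integral in $z$. The first term, integrated in $w$ and
then in $z$, gives $P_iP_j=\delta_{ij}P_i$.
\end{proof}

Since $P_i$ has order zero, it equals its value on the constant matrix $\Id$:
\begin{equation}\label{explicit}
P_i=\Res_{z=\lambda_i}\bigl(R-\hbar R\,\partial R
+\hbar^2R\,\partial(R\,\partial R)-\cdots\bigr).
\end{equation}
In particular each coefficient of $P_i$ is \emph{local}: it is a fixed function
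of $C$ and finitely many of its derivatives.

A \emph{dressing transformation} is an invertible $T\in\M[[\hbar]]$ such that
\begin{equation}\label{h}
T^{-1}L_\alpha T=\partial_\alpha+h_\alpha
\qquad\text{with $h_\alpha$ diagonal for all $\alpha$,}
\end{equation}
and whose columns are ordered so that $Te_iT^{-1}\equiv\pi_i$. Then
$h_\alpha=-\hbar^{-1}a_\alpha+O(1)$.

\begin{proposition}\label{p:dress}
The $P_i$ do not depend on the constants $c^\alpha$, so they are defined
globally, and
\begin{equation}\label{T}
T=\sum_iP_iFe_i
\end{equation}
is a dressing transformation. Every dressing transformation satisfies
$Te_iT^{-1}=P_i$. Hence it is unique up to a diagonal right factor.
\end{proposition}

\begin{proof}
We first work near a point. By Lemma \ref{l:riesz}, the series \eqref{T}
satisfies $T\equiv F$ and $P_iT=Te_i$. Each $L_\alpha$ commutes with $D$, hence
with all $P_i$ by \eqref{key}. So $T^{-1}L_\alpha T$ commutes with all $e_i$,
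which is \eqref{h}.

Now let $T$ be any dressing transformation. Each $Te_jT^{-1}$ commutes with $D$,
hence with $P_i$. So $T^{-1}P_iT$ is diagonal. It is idempotent, so its entries
are $0$ or $1$, and it is congruent to $e_i$, so it equals $e_i$. Applying this
to the series \eqref{T} built from other constants $c^\alpha$, we see that $P_i$
does not depend on them. If $T'$ is a second dressing transformation, then
$T^{-1}T'$ commutes with all $e_i$.
\end{proof}

The operators \eqref{h} commute with each other, so the diagonal $1$-form
$\sum h_\alpha dx^\alpha$ is closed.

\section{Lax equations.}

For $b=\sum b^ie_i\in\Diag((\hbar))$ put
\[
\varphi(b)=\sum_i b^iP_i=TbT^{-1}.
\]
These series commute with each other and with all $L_\alpha$. The hierarchy of
\cite{B} consists of the equations
\begin{equation}\label{lax}
\partial_tL_\alpha=[\varphi(b)_{<0},L_\alpha],\qquad\text{that is,}\qquad
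[\partial_t-\varphi(b)_{<0},L_\alpha]=0 .
\end{equation}
The series $\varphi(b)_{<0}$ is linear in $b$ and depends only on $b_{<0}$.

\begin{proposition}\label{p:lax}
Equation \eqref{lax} is the local evolution equation
\begin{equation}\label{flow}
\partial_tC_\alpha=\partial_\alpha\varphi(b)_{-1}=[C_\alpha,\varphi(b)_0].
\end{equation}
\end{proposition}

\begin{proof}
We have $[\varphi(b)_{<0},L_\alpha]=-[\varphi(b)_{\ge0},L_\alpha]$. The left side
contains only powers $\hbar^k$ with $k\le-1$, and the right side only powers with
$k\ge-1$. So only $\hbar^{-1}$ occurs. Its coefficient is
$-\partial_\alpha\varphi(b)_{-1}$ on the left and $-[C_\alpha,\varphi(b)_0]$ on
the right.
\end{proof}

The second form of the hierarchy uses the eigenframe. Lemma \ref{l:riesz} and
Proposition \ref{p:dress} hold, with the same proofs, if $\partial_\alpha$ is
replaced in \eqref{L} by $\partial_\alpha+q_\alpha$ with $q_\alpha\in\M$, because
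$[x^\alpha,D]$ does not change. So commuting operators
\begin{equation}\label{Ltilde}
\widetilde L_\alpha=\partial_\alpha+q_\alpha-\hbar^{-1}a_\alpha ,
\end{equation}
such as $F^{-1}L_\alpha F$, have their own series $\widetilde\varphi(b)$, and we
can consider the equations
\begin{equation}\label{laxtilde}
\partial_t\widetilde L_\alpha=[\widetilde\varphi(b)_{\le0},\widetilde L_\alpha].
\end{equation}

\begin{proposition}\label{p:gauge}
Solutions of \eqref{lax} with initial value $L$ correspond to solutions of
\eqref{laxtilde} of the form \eqref{Ltilde} with initial value $F^{-1}LF$. The
correspondence is $\widetilde L(t)=Q^{-1}L(t)Q$, where $Q|_{t=0}=F$, and
$\partial_tQ=-\varphi(b)_0Q$ in one direction,
$\partial_tQ=-Q\widetilde\varphi(b)_0$ in the other. The $a_\alpha$ do not depend
on $t$.
\end{proposition}

\begin{proof}
By \eqref{P}, $\widetilde\varphi(b)=Q^{-1}\varphi(b)Q$. So either equation for
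$Q$ says that
\[
Q^{-1}\circ(\partial_t-\varphi(b)_{<0})\circ Q
=\partial_t-\widetilde\varphi(b)_{\le0},
\]
and \eqref{lax} is conjugate to \eqref{laxtilde}. It remains to see that the
operators keep their form. The right side of \eqref{laxtilde} equals
$-[\widetilde\varphi(b)_{>0},\widetilde L_\alpha]$ and has no term in
$\hbar^{-1}$, so that term of $\widetilde L_\alpha$ remains
$-\hbar^{-1}a_\alpha$. The right side of \eqref{lax} has no term in $\hbar^0$, so
that term of $L_\alpha$ remains $\partial_\alpha$.
\end{proof}

The third form is obtained by a change of coordinates. The form
$\sum a_\alpha dx^\alpha$ is closed, being a coefficient of
$-\sum h_\alpha dx^\alpha$, so locally it equals $\sum e_i\,du^i$. On a Frobenius
manifold the $a_\alpha$ are a basis of $\Diag$, so the $u^i$ are coordinates.
They do not depend on $t$. Hence \eqref{laxtilde} is equivalent to the same
equation for the components $\partial/\partial u^i+q_i-\hbar^{-1}e_i$ of the
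connection $\widetilde L$. In these coordinates $R=(z-\sum c^ie_i)^{-1}$ is
constant. So \eqref{explicit}, with $\partial=\sum c^i(\partial/\partial
u^i+q_i)$, shows that the projectors $\widetilde P_i$ and the dressing
transformation $\widetilde T=\sum\widetilde P_ie_i$ have coefficients which are
differential polynomials in the entries of the $q_j$, and that
$\widetilde T=\Id$ when all $q_j$ vanish.

There are essentially no other Lax equations for $L$.

\begin{proposition}\label{p:max}
Let $A\in\hbar^{-1}\M[\hbar^{-1}]$ satisfy $[A,L_\alpha]\in\hbar^{-1}\M$ for all
$\alpha$. Then $A=(TbT^{-1})_{<0}$ for a diagonal
$b\in\hbar^{-1}\M[\hbar^{-1}]$ of the same degree, whose coefficients $b_{-j}$
are constant for $j>1$.
\end{proposition}

\begin{proof}
Put $X=T^{-1}AT$ and $b=X_{<0}$, so that $A=(TbT^{-1})_{<0}$. The commutator
$[A,D]$ has no pole in $\hbar$. By \eqref{key}, neither has
$[A,P_i]=T[X,e_i]T^{-1}$. Thus $[b,e_i]=0$, and $b$ is diagonal. Therefore
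\[
\partial_\alpha b=[\partial_\alpha+h_\alpha,b]
=T^{-1}[L_\alpha,A]T-[\partial_\alpha+h_\alpha,X_{\ge0}],
\]
and the right side has at most a simple pole.
\end{proof}

\subsection{Integrals of motion.}

\begin{proposition}\label{p:int}
Let $L(t)$ solve \eqref{lax}, and let $T(t)$ be a family of dressing
transformations. Then $\partial_th_\alpha+\partial_\alpha B=0$ for a diagonal
series $B$. Thus the integrals of the coefficients of $\sum h_\alpha dx^\alpha$
over a closed curve do not depend on $t$, and do not change when the curve is
deformed.
\end{proposition}

\begin{proof}
The operator $K=\partial_t-\varphi(b)_{<0}$ commutes with $D$, hence with all
$P_i$. So $T^{-1}KT=\partial_t-B$ with $B$ diagonal, and
$0=[\partial_t-B,\partial_\alpha+h_\alpha]=\partial_th_\alpha+\partial_\alpha B$.
The last assertion holds because the form is closed.
\end{proof}

\subsection{Commutativity of flows and higher times.}

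We solve all the equations at once. Let $t=\{t^{i,r}\}$, $1\le i\le n$, $r\ge1$,
be formal variables, and write $\partial_{i,r}=\partial/\partial t^{i,r}$.
Starting from any Lax operator $L$, put
\[
g=\exp\Bigl(-\sum_{i,r}t^{i,r}\hbar^{-r}P_i\Bigr),\qquad
N(X)=\bigl(X(\Id-g)\bigr)_{<0},\qquad W=\sum_{k\ge0}N^k(\Id).
\]
The map $N$ raises the order in $t$, so $W$ is a well-defined element of
$\Id+\hbar^{-1}\M[\hbar^{-1}][[t]]$. The equation $W=\Id+N(W)$ says that
$(Wg)_{<0}=0$. Thus
\[
V=Wg\in\M[[\hbar]][[t]] .
\]
Both $W$ and $V$ equal $\Id$ at $t=0$, so each has an inverse of the same form.

\begin{proposition}\label{p:comm}
The operators $L_\alpha(t)=WL_\alpha W^{-1}$ form a Lax operator with $L(0)=L$.
In each variable $t^{i,r}$ it solves \eqref{lax} with $b=\hbar^{-r}e_i$.
Consequently all the flows \eqref{lax} commute.
\end{proposition}

\begin{proof}
Since $g$ commutes with $L_\alpha$, we have
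$L_\alpha(t)=WL_\alpha W^{-1}=VL_\alpha V^{-1}$. By the first expression
$L_\alpha(t)-\partial_\alpha$ contains only powers $\hbar^k$ with $k\le-1$, and by
the second only powers with $k\ge-1$. So
$L_\alpha(t)=\partial_\alpha-\hbar^{-1}V_0C_\alpha V_0^{-1}$. This is a Lax
operator with dressing transformation $VT$ and the same $h_\alpha$ as $L$. By
Proposition \ref{p:dress} its projectors are $P_i(t)=VP_iV^{-1}$.
Differentiating $V=Wg$ gives
\[
(\partial_{i,r}V)V^{-1}=(\partial_{i,r}W)W^{-1}-\hbar^{-r}P_i(t).
\]
The part of this identity with negative powers of $\hbar$ is
\begin{equation}\label{A}
(\partial_{i,r}W)W^{-1}=A_{i,r},\qquad\text{where}\quad
A_{i,r}=\bigl(\hbar^{-r}P_i(t)\bigr)_{<0}.
\end{equation}
Hence $\partial_{i,r}L_\alpha(t)=[A_{i,r},L_\alpha(t)]$, which is \eqref{lax}.

The flows are local. By the chain rule, the commutator of two of them, evaluated
at $L$, is the difference of the two mixed derivatives of $L(t)$ at $t=0$. This
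is zero, and $L$ was arbitrary. The case of general $b$ follows by linearity.
\end{proof}

\begin{corollary}\label{c:vhs}
The operators $L_\alpha(t)$ and $\partial_{i,r}-A_{i,r}$ all commute. On a simply
connected semisimple Frobenius manifold, the family
$\mathcal{L}(x,t)=\phi W^{-1}H_+[[t]]$ reduces to $\mathcal{L}(x)$ at $t=0$ and
satisfies
\[
\partial_\alpha\mathcal{L}\subseteq\hbar^{-1}\mathcal{L},\qquad
\partial_{i,r}\mathcal{L}\subseteq\hbar^{-r}\mathcal{L}.
\]
\end{corollary}

\begin{proof}
By \eqref{A}, the operators in question are the conjugates by $W$ of the
commuting operators $L_\alpha$ and $\partial_{i,r}$. The coefficients of $W^{-1}$
as a series in $t$ are polynomials in $\hbar^{-1}$. So those of
$\Phi=\phi W^{-1}$ are holomorphic for $\hbar\ne0$, and $\mathcal{L}(x,t)$ is
defined. We have $\partial_\alpha\Phi=-\hbar^{-1}\Phi\,C_\alpha(t)$ and
$\partial_{i,r}\Phi=-\Phi A_{i,r}$, and $A_{i,r}$ is a polynomial of degree $r$
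in $\hbar^{-1}$.
\end{proof}

\subsection{Bihamiltonian structure.}

Let $x(s)$, $s\in S^1$, be any smooth closed curve in $\U$. Restriction to it
gives an operator $L=\partial_s-\hbar^{-1}C$ with
$C=\sum\dot x^\alpha C_\alpha$, and a periodic series $T$ for which $T^{-1}LT$ is
diagonal. Equation \eqref{flow} restricts to
\begin{equation}\label{loopflow}
\partial_tC=[C,\varphi(b)_0]=\partial_s\varphi(b)_{-1},\qquad
\varphi(b)=TbT^{-1}.
\end{equation}
Let $\mathfrak{g}$ be the Lie algebra of smooth matrix functions on $S^1$. For a
local functional $f$ on $\mathfrak g$ define $\nabla f$ by
$\delta f=\oint\tr(\nabla f\,\delta C)\,ds$. The two brackets of \cite{B} are
\[
\{f_1,f_2\}_0=\oint\tr\bigl(\nabla f_1\,[\nabla f_2,C]\bigr)ds,\qquad
\{f_1,f_2\}_1=-\oint\tr\bigl(\nabla f_1\,\partial_s\nabla f_2\bigr)ds .
\]

To define the Hamiltonians we need $T$ for loops near $C$. There are two cases.
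\begin{enumerate}
\item[(a)] $C(s)$ has distinct eigenvalues for all $s$. Then every nearby loop,
with eigenprojectors $\widehat\pi_i$, gives a Lax operator on the circle with
frame $\sum\widehat\pi_iFe_i$. We take its dressing transformation \eqref{T}. By
Proposition \ref{p:dress} this agrees at $C$ with the restriction of \eqref{T}
from $\U$.
\item[(b)] Eigenvalues of $C(s)$ collide somewhere. This case is not treated
separately in \cite{B}, but now nearby loops need not be diagonalizable. We
continue $T$ to them in any smooth way, for instance independently of the loop.
\end{enumerate}
In both cases put $h=T^{-1}LT-\partial_s$ and, for $b\in\Diag((\hbar))$,
\[
H_b=\oint\tr(bh)_{-1}\,ds,\qquad
\widetilde H_b=\oint\tr(bh)_{-2}\,ds=H_{\hbar b}.
\]
For $b=\sum_{j=1}^m\hbar^{-j}b_{-j}$ these are the Hamiltonians of \cite{B},
namely
\[
H_b=\sum_{k=0}^{m-1}\oint\tr(b_{-k-1}h_k)\,ds,\qquad
\widetilde H_b=\sum_{k=-1}^{m-2}\oint\tr(b_{-k-2}h_k)\,ds .
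\]
The series $h$ is diagonal on a whole neighbourhood of $C$ in case (a). In case
(b) it is diagonal at $C$ itself, whatever continuation is chosen.

\begin{proposition}\label{p:ham}
Every linear combination of $\{\,,\}_0$ and $\{\,,\}_1$ is a Poisson bracket. At
every loop where $h$ is diagonal, the derivative of any functional $f$ along
\eqref{loopflow} is
\[
\frac{df}{dt}=\{f,H_b\}_0=\{f,\widetilde H_b\}_1 ,
\]
and the Hamiltonians are in involution for both brackets.
\end{proposition}

\begin{proof}
The form $\omega(X,Y)=\oint\tr(X\,\partial_sY)\,ds$ on $\mathfrak g$ is skew. It
is a cocycle, because the cyclic sum of $\omega([X,Y],Z)$ is
$\oint\partial_s\tr([X,Y]Z)\,ds=0$. Now
\[
\{f_1,f_2\}_0-\lambda\{f_1,f_2\}_1
=\oint\tr\bigl(C[\nabla f_1,\nabla f_2]\bigr)ds
+\lambda\,\omega(\nabla f_1,\nabla f_2)
\]
is the Lie--Poisson bracket of the central extension defined by $\omega$, at
level $\lambda$. So it satisfies the Jacobi identity for every $\lambda$, which
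proves the first assertion.

Vary $C$ and $T$ arbitrarily, and put $Y=T^{-1}\delta T$. Then
\[
\delta h=-\hbar^{-1}T^{-1}\delta C\,T+\partial_sY+[h,Y].
\]
We have $\oint\tr(b\,\partial_sY)\,ds=0$. Where $h$ is diagonal we also have
$\tr(b[h,Y])=0$, and so
\[
\delta\oint\tr(bh)\,ds=-\hbar^{-1}\oint\tr\bigl(\varphi(b)\,\delta C\bigr)ds .
\]
The coefficients of $\hbar^{-1}$ and $\hbar^{-2}$ give
$\nabla H_b=-\varphi(b)_0$ and $\nabla\widetilde H_b=-\varphi(b)_{-1}$.
Substituting these in the two brackets gives the two expressions in
\eqref{loopflow}.

Finally, $h$ is constant along the solution of Proposition \ref{p:comm} when the
dressing transformation is $VT$. Hence
$\{H_c,H_b\}_0=\{H_c,H_{\hbar b}\}_1=dH_c/dt=0$ for all
$b,c\in\Diag((\hbar))$.
\end{proof}

\section{Concluding remarks.}

Two special normalizations of the dressing transformation appear in \cite{B}. We
did not need them, but each is obtained by a diagonal right factor. For the first,
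write $\widetilde T=(\Id+\hbar S_1)(\Id+\hbar^2S_2)\cdots$. A right factor
$\Id+\hbar^kd$ with $d$ diagonal adds $d$ to $S_k$ and keeps the earlier factors,
so there is exactly one way to make all $S_k$ off-diagonal. For the second, let
$\eta$ be the flat metric and let the frame $F$ be orthonormal. Taking the formal
$\eta$-adjoint and changing the sign of $\hbar$ fixes $D$, hence each $P_i$. So
$\Gamma=T(-\hbar)^{\top}\eta\,T(\hbar)\equiv\Id$ commutes with all $e_i$. Being
diagonal, it is also even in $\hbar$. After replacing $T$ by $T\Gamma^{-1/2}$ we
have $\Gamma=\Id$, and then \eqref{h} shows that the $h_\alpha$ are odd in
$\hbar$.

The higher times in Corollary \ref{c:vhs} are formal variables. Convergence in
them is not asserted, here or in \cite{B}.

The proof of Lemma \ref{l:riesz} uses only that the contours separate the
spectrum of $C$ into groups. It therefore also gives projectors commuting with
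all $L_\alpha$ on a Frobenius manifold which is not semisimple, one for each
group. There are then fewer than $n$ of them, so this does not settle the
problem, raised in \cite{B}, of constructing a full hierarchy in that case.

\begin{thebibliography}{DVY}

\bibitem[B]{B} S. Barannikov, \emph{Semi-infinite variations of Hodge structures
and integrable hierarchies of KdV type}, arXiv:math/0108148.

\bibitem[Col]{Col} \emph{Color Lie algebras and integrable Hamiltonian
hierarchies}, preprint (2026), arXiv:2612.35221.

\bibitem[DS]{DS} V. G. Drinfeld, V. V. Sokolov, \emph{Lie algebras and equations
of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[D]{D} B. Dubrovin, \emph{Algebraic spectral curves over $\mathbb{Q}$ and
their tau-functions}, arXiv:1807.11258.

\bibitem[DVY]{DVY} B. Dubrovin, D. Valeri, D. Yang, \emph{Affine Kac--Moody
algebras and tau-functions for the Drinfeld--Sokolov hierarchies: the
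matrix-resolvent method}, SIGMA \textbf{18} (2022), 077, arXiv:2110.06655.

\bibitem[K]{K} T. Kato, \emph{Perturbation theory for linear operators},
Springer, 1966.

\bibitem[M]{M} M. Mulase, \emph{Complete integrability of the
Kadomtsev--Petviashvili equation}, Adv. Math. \textbf{54} (1984), 57--66.

\bibitem[N]{N} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates},
Comm. Math. Phys. \textbf{152} (1993), 479--496.

\bibitem[PST]{PST} G. Panati, H. Spohn, S. Teufel, \emph{Space-adiabatic
perturbation theory}, Adv. Theor. Math. Phys. \textbf{7} (2003), 145--204,
arXiv:math-ph/0201055.

\bibitem[RS]{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, \emph{Reduction of
Hamiltonian systems, affine Lie algebras and Lax equations}, Invent. Math.
\textbf{54} (1979), 81--100.

\bibitem[SW]{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

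\bibitem[S]{S} J. Sj\"ostrand, \emph{Projecteurs adiabatiques du point de vue
pseudodiff\'erentiel}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317}
(1993), 217--220.

\end{thebibliography}

\end{document}
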